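\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\G}{\mathfrak G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\CFL}{\mathit{CFL}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\fib}{fib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Realizing standard complexes by knots in the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study which local equivalence classes of knot-like complexes come from knots in $S^3$. If a standard complex has no arrows of length one, we show that its product with its conjugate does. In particular, twice every symmetric such class is realized, and every finite sequence of integers of absolute value at least two begins the standard complex of a knot.
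\end{abstract}
\maketitle

\section{Introduction}
Knot Floer homology \cite{OS04,Ras} assigns to a knot $K\subset S^3$ a chain complex over $\F[U,V]$. Let $\CFK_\R(K)$ be its reduction to $\R=\F[U,V]/(UV)$. The local equivalence class of this reduction is a concordance invariant, equivalent to Hom's $\varepsilon$-class \cite{Hom}. Dai, Hom, Stoffregen and Truong \cite{DHST} showed that every class contains a unique standard complex $C(a_1,\dots,a_{2n})$, and raised the problem of deciding which ones occur.

Two conditions are necessary. The complex must be symmetric, meaning that $a_i=-a_{2n+1-i}$, and its class must lift to $\F[U,V]$. Popovi\'c \cite{Pop} gave an algorithm for the second condition and proved that it always holds when all $|a_i|\ge2$. His lifts are algebraic, and he left open whether they correspond to knots. To our knowledge, the classes realized in $S^3$ so far come from particular families, such as L-space knots, cables and their connected sums \cite{HHN,HaW}. The restrictions found in \cite{HeW} concern the homotopy type of the complex rather than its local equivalence class.

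Our main result realizes twice every symmetric class in Popovi\'c's family. Write $\bar C$ for the complex obtained from $C$ by exchanging $U$ and $V$.

\begin{theorem}\label{main}
Let $C=C(a_1,\dots,a_{2n})$ with $|a_i|\ge2$ for all $i$. There is a knot $K\subset S^3$ such that $\CFK_\R(K)$ is locally equivalent to $C\otimes\bar C$.

In particular, if $C$ is symmetric, then $C\otimes C$ is realized by a knot in $S^3$.
\end{theorem}

\begin{corollary}\label{cor}
Let $a_1,\dots,a_m$ be any integers with $|a_i|\ge2$. Whenever $|k|$ is sufficiently large,
\[C(a_1,\dots,a_m,k,-k,-a_m,\dots,-a_1)\]
is the standard complex of a knot in $S^3$.
\end{corollary}

The symmetric classes with all $|a_i|\ge2$ form a lexicographically ordered group. Our results say that the classes of knots form a dense subgroup of it, with quotient annihilated by two. So on this group, neither a condition on the first few entries nor a homomorphism to a torsion-free group can obstruct realizability. This is not yet a full solution of the realization problem: we do not know whether the factor of two is needed, and we do not treat arrows of length one.

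The proof works with links $K\cup L$, in which $L$ filters the complex of $K$. Band sums of simple links at widely separated scales produce a filtration one of whose terms is any prescribed zigzag. A winding number zero satellite of $L$ isolates that term, and a last band sum turns the link into a knot. The satellite step generalizes the mechanism behind Hedden's formula for $\tau$ of twisted Whitehead doubles \cite{Hed}, and we compute it with the tools of Zemke \cite{Z21,Z23} and Chen, Zemke and Zhou \cite{CZZ}. Building zigzags by successive images and preimages goes back to Gelfand and Ponomarev \cite{GP}.

\section{Background and previous work}
We set $\F=\mathbb Z/2$, $R=\F[U,V]$, $W=UV$ and $\R=R/W$. Complexes are bigraded and maps are homogeneous. Grading shifts are mostly suppressed, and $\fib=\Cone[-1]$.

\subsection{Link Floer complexes}\label{facts}
The complex $\CFL$ of an oriented link has two variables $U_L,V_L$ and an Alexander grading for each component $L$. All the products $U_LV_L$ act homotopically. We write $R_L=\F[U_L,V_L]$ and use the following facts.
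\begin{enumerate}
\item \textbf{Symmetries and sums} \cite{OS08,Z19c}. Mirroring dualizes the complex. Reversing a component exchanges its two variables, and exchanging the variables of all components gives an equivalent complex. A connected sum along a component gives the tensor product over its variables.
\item \textbf{Bands} \cite{Z19a,Z19b}. Let $\mathcal L'$ be obtained by an oriented band joining two components of $\mathcal L$, and let $C$ be $\CFL(\mathcal L)$ with the variables of these components identified. After inverting all the $V$-variables, or all the $U$-variables, $H_*(C)$ has a top generator $\theta^+$ and a bottom generator $\theta^-$. There is a chain map $C\to\CFL(\mathcal L')$, preserving Alexander gradings, which in both localizations sends $\theta^+$ to a generator. Dually, there is a map $\CFL(\mathcal L')\to C$ sending a generator to $\theta^-$.
\item \textbf{L-space links}. The complex of a two-component L-space link is a free resolution of its homology \cite[Theorem 1.1]{CZZ}, which is determined by the $H$-function. Algebraic links are L-space links, and their $H$-functions are, up to a reflection of the lattice, the Hilbert functions of the singularities \cite{GN15,GN16}.
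\end{enumerate}
The satellite formula is recalled in the proof of Lemma \ref{sat}.

\subsection{Algebraic complexes}
Complexes over $\R$ are free and finitely generated. The \emph{standard complex} $C(a_1,\dots,a_{2n})$ has basis $x_0,\dots,x_{2n}$. An arrow with coefficient $U^{|a_i|}$ for odd $i$, or $V^{|a_i|}$ for even $i$, goes from $x_i$ to $x_{i-1}$ if $a_i>0$ and the other way if $a_i<0$. We call $U$-arrows horizontal and $V$-arrows vertical. Dualizing negates the sequence, and conjugation negates and reverses it.

A complex $X$ has \emph{rank one} if its homology has rank one after inverting $U$ and after inverting $V$. It is then homotopy equivalent to the sum of a unique standard complex and a complex that is acyclic in both localizations \cite[Corollary 6.2]{DHST}. This standard complex represents its local equivalence class $[X]$. Two rank one complexes have the same class if there are maps in both directions that are nonzero in both localizations. The classes form a group under tensor product, and we let $\G$ be the subgroup of classes of knots in $S^3$. Put
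\[\nu(X)=[X]+[\bar X].\]
The condition $|a_i|\ge2$ says that $\partial\equiv0$ modulo $(U,V)^2$, so it is preserved by sums of classes.

Let $\ell(X)$ be the largest order of torsion in $H_*(X/U)$ and $H_*(X/V)$. Then $\ell(X^*)=\ell(X)$ and $\ell(X\otimes Y)\le\max(\ell(X),\ell(Y))$. Since $UV=0$, a chain map $\phi\colon X/U\to Y/U$ gives a chain map $V\phi\colon X\to Y$, which is null-homotopic if $\phi$ is. This proves the following lemma and its conjugate.

\begin{lemma}\label{long}
If $\phi,\phi'\colon X/U\to Y/U$ are homotopic after inverting $V$, then $V^k\phi\simeq V^k\phi'$ as maps $X\to Y$ for all $k>\max(\ell(X),\ell(Y))$.
\end{lemma}

\subsection{Augmented complexes}
An \emph{augmented complex} is a complex $Y$ with a degree zero chain map $j=j_Y\colon Y\to\R$. Equivalently, it is the complex $T_Y=\Cone(j)$ with the cycle $e$ given by $1\in\R$. We recover $Y$ as $F(T_Y,e)=\fib(e\colon\R\to T_Y)$.

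Write $Y\le Y'$ if there is a degree zero map $f\colon Y\to Y'$ with $j_{Y'}f\simeq j_Y$, or equivalently a map $T_Y\to T_{Y'}$ preserving $[e]$. Write $Y\sim Y'$ if $Y\le Y'\le Y$. We call $Y$ \emph{symmetric} if $Y\sim\bar Y$, and \emph{closed} if $j$ is an equivalence in both localizations. Equivalent closed complexes have the same class.

We augment $Y\otimes Y'$ and $Y\oplus Y'$ in the obvious ways, and define
\begin{gather*}
Y\bx Y'=F(T_Y\otimes T_{Y'},e\otimes e)\simeq\Cone(Y\otimes Y'\to Y\oplus Y'),\\
Y\wedge Y'=F(T_Y\oplus T_{Y'},(e,e)),\qquad Y^\perp=(T_Y^*,e).
\end{gather*}
The four binary operations are monotone and $\perp$ reverses the order. The sum $\oplus$ is the least upper bound and the \emph{meet} $\wedge$ is the greatest lower bound. Also $\otimes$ distributes over $\oplus$, and $\bx$ distributes over $\wedge$. All these definitions make sense over $R$ and commute with reduction modulo $W$.

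For a monomial $m$, let $(m)$ be $\R$ augmented by $m$, and let $mY=(m)\otimes Y$. Note that $(m)^\perp\bx Y=F(T_Y,me)$. We put
\[\fn_k=(V^k)\oplus(U^k),\qquad \fm=(U)\bx(V),\qquad I=(U^2)\bx(V^2).\]
For a standard complex $X$, put $\sv^k=V^kx_0^*$ and $\su^k=U^kx_{2n}^*$, and write $X_V^k=(X,\sv^k)$ and $X_U^k=(X,\su^k)$. For any rank one $X$ we define these maps through the standard summand. They are independent of choices when $k>\ell(X)$, by Lemma \ref{long}.

\begin{lemma}\label{alg}
Let $X$ have rank one and let $k>\ell(X)$.
\begin{enumerate}
\item[(a)] If $j_{Y'}$ is divisible by a monomial that is null-homotopic on $T_Y$, then $Y\bx(Y''\oplus Y')\sim Y\bx Y''$.
\item[(b)] For any $j$, the complex $(X,j)\bx X_V^k$ is homotopy equivalent to $X\otimes\Cone\bigl((j,\sv^k)\colon X\to\R^2\bigr)$.
\item[(c)] If $Y=X_U^k$, then $[Y\bx\bar Y]+[Y\wedge\bar Y]=\nu(X)$.
\item[(d)] If $U^{l-1}\simeq0$ on $T$ and $P=F(T,V^le)$ has rank one, then $[P\wedge\bar P]=\nu(P)$.
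\end{enumerate}
\end{lemma}
\begin{proof}
For (a), $T_{Y''\oplus Y'}$ is the cone of $ej_{Y'}\colon Y'\to T_{Y''}$, and this map becomes null-homotopic after tensoring with $T_Y$.

By Lemma \ref{long}, the maps $1\otimes\sv^k$ and $\sv^k\otimes1$ from $X\otimes X$ to $X$ are homotopic. This gives (b).

The same holds for $j=\su^k$. By adjunction, $1\otimes j^*\colon Y\to Y\otimes Y^*$ is homotopic to $j$ followed by the coevaluation $\R\to Y\otimes Y^*$. The coevaluation is split by the trace, and its complement is acyclic in both localizations. Now tensor $(Y\wedge\bar Y)^*=\Cone(\R\to Y^*\oplus\bar Y^*)$ with $Y\otimes\bar Y$. The result is $Y\bx\bar Y$ plus such an acyclic summand, which proves (c).

For (d), the complex $P\otimes\bar P$ has a subcomplex $T\otimes\bar T$, acyclic in both localizations, with quotient $P\wedge\bar P$. The attaching map is $t\mapsto U^lt\otimes\bar e$ on $T$ and $\bar t\mapsto V^le\otimes\bar t$ on $\bar T$. Let $g$ be a null-homotopy of $U^{l-1}$. Then $t\mapsto Ug(t)\otimes\bar e$ and $\bar t\mapsto e\otimes V\bar g(\bar t)$ define a null-homotopy of the attaching map, because $UV=0$.
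\end{proof}

\section{Geometric constructions}
Let $K\cup L$ be a link with $K$ unknotted, and use $U,V$ for the variables of $K$. Let $\cF=\CFL(K\cup L)/U_L$, and let $\cF_s$ be its part in Alexander grading $s$ of $L$. We ignore the half-integer shift of $s$ that occurs for odd linking number. Multiplication by $V_L$ gives maps $\cF_s\to\cF_{s+1}$ with colimit $\cF_\infty\simeq R/W$.

We call graded complexes over $R[V_L]$ \emph{filtered}, and we work in the derived category. The only nonzero degree zero maps $R\to R/W$ and $R/W\to R/W$ are the obvious ones, so there is no ambiguity in identifications at infinity.

\begin{definition}
A \emph{chain} $\mathbf Y$ is a sequence $Y_1\to\dots\to Y_r=R$ of finitely generated free complexes over $R$. Each term is augmented by its map to $Y_r$, and $Y_0=0$. Integers $s_1<\dots<s_r$ determine a filtered complex $Z$ with $Z_s=Y_i$ for $s_i\le s<s_{i+1}$, where $s_0=-\infty$ and $s_{r+1}=\infty$.

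A link \emph{realizes $Z$ with error $c$} if there are filtered maps $Z\to\cF$ and $\cF\to Z/W$ which raise $s$ by $c$ and are the obvious maps at infinity. The chain is \emph{geometric} if there is a $c$ such that, for every $m$, some link realizes some such $Z$ with error $c$ and with all gaps $s_{i+1}-s_i\ge m$.

An augmented complex over $\R$ is a \emph{level} if it is equivalent to $Y_i/W$ for some geometric chain. It is a \emph{digit} if we can take $r=2$ and $i=1$.
\end{definition}

From now on, complexes over $R$ are compared after reduction modulo $W$, unless we say otherwise. The next proposition contains all the topology in this paper.

\begin{proposition}\label{geom}
Let $\mathbf Y$ be a geometric chain.
\begin{enumerate}
\item $(U)$ and $(V)$ are digits.
\item The conjugate of $\mathbf Y$ and the chain $Y_{r-1}^\perp\to\dots\to Y_0^\perp$ are geometric.
\item If $H$ is a digit, there is a geometric chain $H*\mathbf Y$ with terms equivalent to
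\[H\otimes Y_1,\ \dots,\ H\otimes Y_r=H\bx Y_0,\ H\bx Y_1,\ \dots,\ H\bx Y_r.\]
\item Let $1\le i,d\le r$. There is a digit $G=\bigwedge(Y_{i'}\oplus\bar Y_{d'})$, where the set of pairs $(i',d')$ is invariant under exchanging coordinates, contains $(i,d-1)$, and consists of pairs with $i'\ge i$ or $d'\ge d$.
\item If the digit $G$ in (4) is equivalent to a closed complex $X$, then $[X]\in\G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Parts (1)--(3) are Lemma \ref{easy}, part (4) is Lemma \ref{thresh}, and part (5) is Lemma \ref{fuse}.
\end{proof}

\begin{lemma}\label{easy}
Parts (1), (2) and (3) hold.
\end{lemma}
\begin{proof}
Let $K\cup L$ be the link of the singularity with branches $\{x=0\}$ and $t\mapsto(t^p,t^{p+1})$. Consider the functions vanishing to order at least $a$ on the first branch and $b$ on the second. Their codimension is $\max(a,0)$ for $b\le0$, is $\max(a,1)$ for $1\le b\le p$, and is $\max(a,1)+1$ for $b=p+1$.

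So the homology of the link is a sequence of ideals $A_s\subset R$, on which $V_L$ acts by inclusion and $U_L$ by $W$. Reading down from $s=\infty$ we see $R$, then $UR$ exactly $p$ times, and then $WUR$. We have $\cF_s=A_s/WA_{s+1}$. The maps $A_s\to\cF_s\to A_{s+1}/W$ realize the chain $UR\to R$ with gap $p$ and error $1$. Here the second map is replaced by zero when $A_{s+1}\subset WUR$. Reversing $K$ conjugates any chain, so (1) and the first half of (2) follow.

Let $\cF^m$ belong to the mirror link. A map $Z\to\cF$ dualizes to a map $\cF^m\to Z^*[1]$, which at infinity is the connecting map $R/W\to R[1]$. As $W$ is null-homotopic on $\cF^m$, it lifts to $Z^*/W$, and the lift is nonzero at infinity. Conversely, the composite $\cF\to Z/W\to Z[1]$ dualizes to a map $Z^*\to\cF^m$. Hence a link realizes $Z$ if and only if there are maps $Z\to\cF$ and $Z^*\to\cF^m$, nonzero at infinity. Since $(Z^*)_s=Z_{-s-1}^\perp$, this proves (2).

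Suppose that $K_1\cup L_1$ and $K_2\cup L_2$ realize $Z^1$ and $Z^2$. Take the connected sum along $K_1$ and $K_2$, and join $L_1$ to $L_2$ by a band. Facts (1) and (2) of Section \ref{facts} give a map $Z^1\otimes Z^2\to\cF^1\otimes\cF^2\to\cF$, nonzero at infinity, where the products are over $R[V_L]$. The same applies to the mirrors. So the new link realizes $Z^1\otimes Z^2$, and the errors add. If $Z^1$ represents $H$, with a gap much larger than the total length of $Z^2$, then the terms of $Z^1\otimes Z^2$ are those listed in (3).
\end{proof}

For the satellite step, let $M=\CFL(K\cup L)$ and $w=U_LV_L$. Let $A_s$ be the part of $M$ in Alexander grading $s$ of $L$, and let $B\simeq R$ be the colimit along $V_L$. The surgery formula provides $R[w]$-linear maps $v,h\colon A_s\to B$ with
\[vV_L=v,\qquad vU_L=wv,\qquad hU_L=h,\qquad hV_L=wh.\]
We regard $A_s$ as mapping to $B$ by $v$, and write $\bar A_t$ for $A_{-t}$ mapping to $B$ by $h$. In the next lemma, undecorated tensor products are over $\F[w]$, with $w=U_OV_O=U_PV_P$, and $\fm_P=(U_P,V_P)$.

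\begin{lemma}\label{sat}
For all $n$ and $k\ge1$ there is a knot $L'$, with variables $U_P,V_P$ and linking number zero with $K$, and a map
\[\epsilon\colon M'=\CFL(K\cup L')\to B\otimes R_P.\]
It is an equivalence after inverting $U_P$ or $V_P$, and in Alexander gradings at least $k$ of $L'$. Moreover:
\begin{enumerate}
\item[(i)] If $b\colon Y\to B/w$ factors through $(A_s\oplus\bar A_t)/w$ whenever $s+t=n-3$, then it factors through $A_0'/w$.
\item[(ii)] Let $T$ be a finite direct sum of the complexes $\Cone(A_s\oplus\bar A_t\to B)$ with $s+t=n+1$. Then $\epsilon$ factors through $\fib(B\otimes R_P\to T\otimes R_P/\fm_P^k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $O\cup P$ be the two-bridge link $b(4k^2+4k,-2k-1)$. It is an L-space link with unknotted components and linking number zero \cite{YL}. Its Alexander polynomial shows that its $H$-function exceeds that of the unlink by $\max(0,\lceil(k-|s|-|t|)/2\rceil)$; see \cite{BL}. So its homology is an ideal in the homology $R_O\otimes R_P$ of the unlink. The quotient $Q$ vanishes in Alexander gradings $|t|\ge k$ of $P$, and its part in Alexander grading zero of $O$ is $Q_0=R_P/\fm_P^k$. Let $L'$ be the satellite of $L$ with framing $n$ and pattern $P\subset S^3\setminus O$.

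By the pairing theorem and the sublink surgery formula \cite{Z21,Z23}, in the form of \cite[(1.1) and Section 4]{CZZ}, $M'$ is the tensor product of the surgery modules of $L$, of a Hopf link, and of $O\cup P$. The component $K$ is not surgered, and its variables are carried along as coefficients. The bimodule of $O\cup P$ may be replaced by its homology \cite[Theorem 1.3 and its proof]{CZZ}. These results use completed coefficients, which loses nothing for homogeneous maps between finitely generated complexes.

We first describe the product with the unlink in place of $O\cup P$. The homology $\mathcal S$ of a suitably oriented Hopf link has generators $\xi,\eta$ in Alexander gradings $\pm(\frac12,\frac12)$, with $U_L\xi=V_O\eta$ and $U_O\xi=V_L\eta$. The product is obtained by tensoring $R_P$ with a square
\[\begin{matrix}E=M\otimes_{R_L}\mathcal S&\longrightarrow&E[V_O^{-1}]\\ \downarrow&&\downarrow\\ J=\prod_sB\otimes R_O&\longrightarrow&J[V_O^{-1}],\end{matrix}\]
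completed over the Alexander gradings. Its diagonal map will play no role. Write $[b]_s$ for $b\otimes1$ in the $s$-th factor of $J$. For $x\in A_s$, the left map is
\[x\otimes\xi\mapsto[vx]_{s+\frac12}+V_O[hx]_{s+\frac12+n},\qquad x\otimes\eta\mapsto U_O[vx]_{s-\frac12}+[hx]_{s-\frac12+n}.\]

Each horizontal map is the sum of the two localization maps for $O$, one of which shifts $s$ by one. Fix an Alexander grading of $O$. In the top row, and in nonzero gradings of the bottom row, one summand is an isomorphism and the other is topologically nilpotent relative to it. In grading zero of the bottom row, the sum is onto and its kernel consists of the elements $\beta(b)=\sum_s[b]_s$. So $\beta$ is a quasi-isomorphism from $B$ to the square.

Let $D$ be the left column. Passing from the unlink to the ideal changes only this column, and therefore
\[M'\simeq\fib\bigl(\beta\colon B\otimes R_P\to D\otimes_{R_O}Q\bigr).\]
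This defines $\epsilon$ and gives its first properties.

For (i), let $x$ and $\bar x$ be the components of the factorization for the pair $(s,t)$. Modulo $w$, the left map sends $V_Lx\otimes\xi+U_L\bar x\otimes\eta$ to $[vx+h\bar x]_{s+3/2}\simeq[b]_{s+3/2}$. Summing over $s$ shows that $\beta b$ is null-homotopic in $D/w$.

For (ii), project $D\otimes_{R_O}Q$ onto finitely many of the factors $B\otimes Q_0$ of $J\otimes_{R_O}Q$, together with the two summands of $E\otimes_{R_O}Q$ that map to each. The $v$-part of the left map factors through the map $E\to M\otimes R_O$ given by $\xi\mapsto V_L$, $\eta\mapsto U_O$. The $h$-part factors through $\xi\mapsto V_O$, $\eta\mapsto U_L$. So the two summands over the $s$-th factor map on to $A_{s+1/2}\otimes Q_0$ and $\bar A_{n-s+1/2}\otimes Q_0$. This gives a map to $T\otimes Q_0$ compatible with $\beta$.
\end{proof}

\begin{lemma}\label{thresh}
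Part (4) holds.
\end{lemma}
\begin{proof}
Choose a link realizing $Z$ with error $c$ and gaps at least $m$, and put
\[G_n=\bigwedge_{s+t=n}(Z_s\oplus\bar Z_t),\]
using each distinct term once. For $s_i+s_d\le n\le s_i+s_d+m-2$, the set of pairs that occur has the properties in (4). The $G_n$ increase with $n$, and the number of possibilities for them is bounded independently of $m$. So for large $m$ we can choose $n$ in this range with $G_{n+4c+6}\sim G_n$. Put $G=G_n$.

Since $\cF_s=A_s/U_LA_{s+1}$, there are maps
\[Z_s\to\cF_{s+c}\xrightarrow{V_L}A_{s+c+1}/w\qquad\text{and}\qquad A_s/w\to\cF_s\to Z_{s+c}/W,\]
compatible with the maps to $B/w\simeq R/W$. By conjugation symmetry there are similar maps for $\bar Z$ and $\bar A$. Apply Lemma \ref{sat} with framing $n+2c+5$ and any $k$. Part (i) gives a map
\begin{equation}\label{low}G\to A_0'/w\end{equation}
over $B/w$. In part (ii) we may choose $T$ so that there is a map
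\begin{equation}\label{up}T/w\to T_{G_{n+4c+6}}/W\to T_G/W\end{equation}
compatible with $B/w\simeq R/W$.

Let $Z'$ be the chain $G\to R$, placed at $s_1=0$ and $s_2=k$, and let $\cF'$ belong to $K\cup L'$. Since $\cF'_k\simeq\cF'_\infty$, the map \eqref{low} extends to $Z'\to\cF'$. Setting $U_P=0$ in (ii) and applying \eqref{up}, we map $\cF'$ to
\[\fib\bigl(R/W[V_P]\to T_G/W\otimes_\F\F[V_P]/V_P^k\bigr)\simeq Z'/W.\]
So $K\cup L'$ realizes $Z'$ with error zero, and the gap $k$ is arbitrary.
\end{proof}

\begin{lemma}\label{fuse}
Part (5) holds.
\end{lemma}
\begin{proof}
Keep the notation of the last proof. Let $K'$ be a band sum of $K$ and $L'$, and let $C$ be $M'$ with $U_P=U$ and $V_P=V$. In both localizations, $\epsilon$ identifies $C$ with $B/(w+W)$. The image of $B$ contains $\theta^+$, and the connecting map $B/(w+W)\to B[1]$ detects $\theta^-$.

The map \eqref{low}, followed by $A_0'\to C$ and the band map, gives a map $X\to\CFK_\R(K')$ which is nonzero in both localizations.

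In the other direction, identifying the variables in (ii) gives a map
\[C\to\fib\bigl(B/(w+W)\to T/(w+W)\otimes_RR/(U,V)^k\bigr),\]
with derived tensor product. Precompose with the dual band map. Then apply the connecting maps $B/(w+W)\to B[1]$ and $T/(w+W)\to T[1]$, which are natural, and finally \eqref{up}. We obtain a map $\CFK_\R(K')\to X\bx N$, nonzero in both localizations, where $N$ is the reduction of the staircase resolving $(U,V)^k$. We have $N\le\fn_{k-1}$. As $X$ is closed, $U^{k-1}$ and $V^{k-1}$ are null-homotopic on $T_X$ for large $k$. Hence $X\bx N\le X$ by Lemma \ref{alg}(a), and $[\CFK_\R(K')]=[X]$.
\end{proof}

Two special cases of (4) will be used repeatedly.

\begin{corollary}\label{sym}
A symmetric level is a digit. If it is equivalent to a closed complex $X$, then $[X]\in\G$. If $Y_1$ is the first term of a geometric chain, then $Y_1\wedge\bar Y_1$ is a digit.
\end{corollary}
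\begin{proof}
Take $d=i$ in Proposition \ref{geom}(4). Then
\[Y_i\wedge\bar Y_i\le G\le(Y_i\oplus\bar Y_{i-1})\wedge(Y_{i-1}\oplus\bar Y_i).\]
The two bounds are equivalent if $Y_i$ is symmetric or if $i=1$.
\end{proof}

\section{Geometric realizability}
In this section all arrows of standard complexes have length at least two. Write $\langle a_1,\dots,a_{2n}\rangle$ for the image of $\nu(C(a_1,\dots,a_{2n}))$ modulo $\G$. Theorem \ref{main} says that this always vanishes. We deduce it from two relations.

\begin{proposition}\label{rel}
Let $\mathbf a$ be a sequence of even length and let $\sigma=\pm1$.
\begin{enumerate}
\item[(A)] If $k$ is sufficiently large and $l\ge k+2$, then $\langle\mathbf a,\sigma k,-\sigma l\rangle=\langle\mathbf a\rangle$.
\item[(B)] If $a\ge2$ and $N$ is sufficiently large, then $\langle\sigma a,\mathbf a,-\sigma N\rangle=-\langle\mathbf a\rangle$.
\end{enumerate}
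\end{proposition}
\begin{proof}
By mirroring it is enough to treat one sign in each case. Then (A) follows from Lemmas \ref{join} and \ref{A}, and (B) is Lemma \ref{B}.
\end{proof}

By Proposition \ref{geom}, levels are closed under $\perp$ and conjugation, and under $H\otimes{}$ and $H\bx{}$ for every digit $H$. The operation $\perp$ also preserves digits. Applying part (4) to the chain $(V)\to R$ with $i=1$ and $d=2$ shows that $\fn_1$ is a digit. The symmetric levels $\fn_k\sim\fn_1^{\otimes k}$, $\fm$ and $I\sim(U^2)\bx\fn_2$ are then digits too, and $[I]\in\G$.

\begin{lemma}\label{spiral}
If $Y$ is a level whose augmentation vanishes modulo $(U,V)$, then the level $\fn_1\bx(\fm\otimes Y)$ is equivalent to $\Cone\bigl((Uj,Vj)\colon Y\to(V)\oplus(U)\bigr)$, augmented through $(V)\oplus(U)$.
\end{lemma}
\begin{proof}
We may work over $R$. The complex $T=T_{\fn_1}$ has generators $e,p_U,p_V$ with $\partial p_U=Ue$ and $\partial p_V=Ve$. It is dual to $\fm$, which has generators $x_U,x_V,y$ with $\partial y=Ux_V+Vx_U$, $j(x_U)=U$ and $j(x_V)=V$. We have
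\[T_{\fn_1\bx(\fm\otimes Y)}=\Cone(1\otimes j_\fm\otimes j\colon T\otimes\fm\otimes Y\to T).\]
As for the square knot, $T\otimes\fm$ is the sum of two resolutions of $\F=R/(U,V)$ and a copy of $R$ generated by $p_U\otimes x_V+p_V\otimes x_U+e\otimes y$. The map $1\otimes j\colon\F\otimes Y\to\F$ is null-homotopic by hypothesis, so the two resolutions split off. On the remaining summand the map is $(Up_V+Vp_U)j$, as claimed.
\end{proof}

A \emph{path} is a complex whose generators are joined in a row by arrows of length at least two, alternately horizontal and vertical. The number of arrows may be odd.

\begin{lemma}\label{path}
Let $S$ be a path, and let $x$ be an endpoint with no vertical arrow. Then $(S,V^kx^*)$ is a level for every $k\ge2$. The same holds with $U$ and $V$ exchanged.
\end{lemma}
\begin{proof}
We show by induction that there is a level $(S,Vx^*)\oplus S'$ in which $j_{S'}$ vanishes modulo $U$. This suffices, since multiplying by $(V)$ kills $j_{S'}$. For a single generator, take $(V)$.

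For the inductive step, by conjugation we may suppose that $S^+$ is obtained by joining a new endpoint $y$ to $x$ with a vertical arrow of length $a$. If the arrow leaves $y$, then $(S^+,y^*)=(S^*,V^ax)^\perp$ is a level, and we multiply it by $(U)$. If the arrow enters $y$, apply Lemma \ref{spiral} to $(S,V^{a-1}x^*)\oplus V^{a-2}S'$. The cone splits as the sum of $(S^+,Uy^*)$ and a complex whose augmentation vanishes modulo $V$.
\end{proof}

For a standard complex $X$, put $J_k(X)=X_V^k\oplus\overline{X_V^k}$. Lemma \ref{long} gives
\begin{equation}\label{prod}J_k(X)\otimes J_{k'}(X')\sim J_{k+k'}(X\otimes X')\qquad\text{for }k+k'>\max(\ell(X),\ell(X')),\end{equation}
because the two mixed summands have zero augmentation.

\begin{lemma}\label{join}
For every standard complex $X$, the complex $J_k(X)$ is a digit for all sufficiently large $k$. For $X=C(2,-2,2,-2,2,-2)$, which represents $3[I]$, it is a digit for $k=4$.
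\end{lemma}
\begin{proof}
Call $Y$ \emph{tame} if $\bar Y/U$ is equivalent over $\F[V]$ to $(V^m)$ for some $m=m(Y)\in[0,\infty]$, where $(V^\infty)=0$. Suppose that a geometric chain has $Y_i\sim X_V^k$, and that $Y_1,\dots,Y_p$ are tame with $m(Y_p)\le k+1$. We claim that $J_{k+2}(X)$ is a digit.

Let $d$ be minimal with $m(Y_d)\le k+1$. Apply Proposition \ref{geom}(4) to the terms $A=VY_i$ and $(V)\bx Y_d$ of $(V)*\mathbf Y$. Over $R$ we have $T_{(U)\bx\bar Y_d}\simeq T_{\bar Y_d}/U$, so the inequality $A\le(U)\bx\bar Y_d$ can be tested modulo $U$. It holds because $A/U\sim(V^{k+1})$. Hence the resulting symmetric digit $G$ satisfies
\[A\le G\le A\oplus C,\qquad C=(U)\bx\bar Y_{d-1}.\]
Modulo $U$, the augmentation of $C$ is null-homotopic or is homotopic to $V^m\lambda$ for a chain map $\lambda$ and some $m\ge k+2$. In the second case, the map $V^{m-k-1}x_0\lambda$ shows that $VC\le X_V^{k+2}$. So in both cases $VG\sim X_V^{k+2}$. Then $J_{k+2}(X)\sim\fn_1\otimes G$ is a symmetric level, and the claim follows.

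For general $X$, take a chain containing $X_V^2$ and multiply it $n$ times by $\fn_1$. The new chain begins with the terms $\fn_n\otimes Y_{i'}$. For large $n$ these are tame, since $V^n$ kills the torsion part of each augmentation modulo $U$. One of them is equivalent to $X_V^{n+2}$, and the last has $m=n$. So the claim applies.

For the special $X$, we reach $X_V^2$ as follows. Starting from $0$, apply $(V)^\perp\bx{}$ twice and $(U)\otimes{}$ twice in alternation, until we have the path spanned by $x_1,\dots,x_6$ augmented by $x_1^*$. Then multiply by $(U)$, apply Lemma \ref{spiral}, and multiply by $(V)$. The only digits used are $(U)$, $(V)$, $(V)^\perp$, $\fm$ and $\fn_1$. These are tame, and tameness is preserved by $\otimes$ and $\bx$. So every term of the chain is tame, and the claim applies with $k=2$.
\end{proof}

\begin{lemma}\label{A}
Let $X=C(\mathbf a)$. Suppose that $k\ge\ell(X)+2$, that $J_{k-1}(\bar X)$ is a digit, and that $l\ge k+2$. Then $\langle\mathbf a,-k,l\rangle=\langle\mathbf a\rangle$. Moreover, if $\bar X=C(\bar{\mathbf a})$, then
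\begin{equation}\label{s1}\nu(X)-[C(\mathbf a,-k,k,\bar{\mathbf a})]\in\G.\end{equation}
\end{lemma}
\begin{proof}
Put $Y=X_U^k$ and $T=T_Y$. By Lemma \ref{long}, $U^{k+1}\simeq0$ on $T$. Since $Y\sim UJ_{k-1}(\bar X)$ is the first term of a geometric chain, $M=Y\wedge\bar Y$ is a digit. Its underlying complex is $C(\mathbf a,-k,k,\bar{\mathbf a})$. We exhibit three symmetric closed levels.

\emph{Step 1.} The complex $\bar Y\oplus Y\sim\fn_1\otimes J_{k-1}(\bar X)$ is a digit, so $Y\bx(\bar Y\oplus Y)$ is a level. It is the union of $Y\bx\bar Y$ and $Y\bx Y$ along $Y$. As $1\otimes\su^k\simeq\su^k\otimes1$, the complex $Y\bx Y$ retracts onto $Y$, and so the level retracts onto $Y\bx\bar Y$.

This retraction respects the augmentations in both localizations. Indeed, after inverting $U$ both sides are equivalent to $Y$, and after inverting $V$ the augmentation of $Y\bx Y$ vanishes. The error is therefore killed by powers of $U$ and of $V$. Since $I^{\otimes n}\le\fn_{2n-1}$, it disappears after tensoring with $I^{\otimes n}$ for large $n$. Thus $I^{\otimes n}\otimes(Y\bx\bar Y)$ is a symmetric closed level, and $[Y\bx\bar Y]\in\G$. Now \eqref{s1} follows from Lemma \ref{alg}(c).

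\emph{Step 2.} Let $N$ be large and let $X'=\Cone\bigl((\su^k,\sv^N)\colon X\to\R^2\bigr)$. By Lemma \ref{alg}(a), the level $M\bx J_N(M)$ is equivalent to $(Y\bx M_V^N)\wedge(\bar Y\bx M_U^N)$, which is symmetric and closed. As a complex, this is the cone of the map
\[(\iota\otimes\sv^N,\ \bar\iota\otimes\su^N)\colon(T\oplus\bar T)[-1]\otimes M\to M,\]
where $\iota\colon T[-1]\to M$ is the inclusion. By Lemma \ref{long}, the two components are homotopic to $\mu\otimes1$ and $\bar\mu\otimes1$, where $\mu=\sv^N\iota$. So the complex is $M\otimes\Cone((\mu,\bar\mu))$. The dual of the second factor is $P\wedge\bar P$ for $P=F(T^*[1],\mu)$, and $P^*=\Cone(\mu)=X'$. As $\mu$ is $V^{N-1}$ times a cycle, Lemma \ref{alg}(d) gives
\[[M]+\nu(X')\in\G.\]

\emph{Step 3.} Let $\Phi=F(T,V^le)$, whose underlying complex is $C(\mathbf a,-k,l)$. Since $U^l\simeq0$ on $T$, the level $M\bx J_N(\Phi)\bx\fn_l^\perp$ is equivalent to $P\wedge\bar P$ for $P=\Phi\bx\Phi_V^N$. This is symmetric and closed. The cone of $j_\Phi$ is $T$, so Lemma \ref{alg}(b) gives $[P]=[\Phi]+[X']$. By Lemma \ref{alg}(d),
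\[\nu(\Phi)+\nu(X')\in\G.\]

The three steps together give $\nu(\Phi)-\nu(X)\in\G$.
\end{proof}

So far only very long arrows have been attached. The next lemma attaches an arrow of arbitrary length.

\begin{lemma}\label{B}
If $a\ge2$ and $N$ is sufficiently large, then $\langle a,\mathbf a,-N\rangle=-\langle\mathbf a\rangle$.
\end{lemma}
\begin{proof}
Let $S=\overline{C(\mathbf a)}$ and $\delta=S_U^a\bx S_V^N$. By Lemma \ref{alg}(b),
\[[\delta]=[S]+[C(a,\mathbf a,-N)],\]
so we must show that $\nu(\delta)\in\G$.

By Lemma \ref{path}, there is a geometric chain with $Y_i\sim S_U^a$. Let $Y_d$ be its first term whose augmentation is nonzero after inverting $U$. Choose $c>a$ such that
\[(U^c)\le Y_d,\qquad U^cj_{Y_{d-1}}\simeq0,\qquad U^c\simeq0\text{ on }T_{S_U^a}.\]
Let $N>2c+4$ be large enough that $J=J_N(S)$ is a digit and $N>\ell(S)$. Then $J\bx Y_i\sim\delta$ by Lemma \ref{alg}(a). Finally choose $n$ much larger than $N$, and put
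\[p=6n,\qquad Z=I^{\otimes3n},\qquad X=Z\otimes\delta,\qquad b=c+3.\]
Note that $\fn_p\le Z\le\fn_{p-1}$.

Multiply the chain $J*\mathbf Y$ by $I$ a total of $3n$ times, and then by $(V)^\perp$ a total of $b$ times. The result has a term $E\sim F(T_X,V^be)$. It also has consecutive terms
\[C=H\otimes Z\otimes(J\bx Y_{d-1}),\qquad D=H\otimes Z\otimes(J\bx Y_d),\]
where $H=((V)^\perp)^{\otimes b}$. We need two estimates.

First, $(U)\le H$, so $(U^{l_0})\le D$ for $l_0=p+c+1$.

Second, we claim that $\bar C\le E$. Since $Y_{d-1}\le(U^c)^\perp$, we have $J\bx Y_{d-1}\le F(T_J,U^ce)$, and hence $U^c(J\bx Y_{d-1})\le J\le\fn_{N-1}$. Using $Z\le\fn_{p-1}$, we get
\[C\le(V)\oplus(U^{p+N-c-2}).\]
On the other hand, $(U)\le E$ because $UV^be=0$. Also $(V^{p+N+1})\le X$, so $(V^{p+N+1-b})\le E$. The claim follows.

Apply Proposition \ref{geom}(4) to the terms $E$ and $D$. Each factor of the resulting meet $G$ is at least $E$, at least $\bar E$, or at least $D\oplus\bar D\ge\fn_{l_0}$. Two of the factors are $E\oplus\bar C\sim E$ and its conjugate. Therefore
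\[E\wedge\bar E\wedge\fn_{l_0}\le G\le E\wedge\bar E.\]
Now apply $\fn_{l_0}^\perp\bx{}$, which sends $\fn_{l_0}$ to a complex equivalent to $\R$. We find that
\[\fn_{l_0}^\perp\bx G\sim P\wedge\bar P,\qquad P=F(T_X,V^le),\qquad l=b+l_0=p+2c+4.\]
This is a symmetric closed level. The complex $T_X$ is an extension of $T_Z$, on which $U^p\simeq0$, and $Z\otimes T_\delta$, on which $U^c\simeq0$. So $U^{l-1}\simeq0$ on $T_X$, and Lemma \ref{alg}(d) gives $\nu(P)\in\G$.

It remains to compare $P$ with $X$. The number $\ell(X)$ is bounded independently of $n$. By Lemma \ref{long}, the augmentation of $X$ is therefore homotopic to $\su^k+\sv^{p+N}$, where $k=p+a$, and we may replace $X$ by its standard representative $C(\mathbf x)$. Then
\[P\simeq\fib\bigl((\su^k+\sv^{p+N},V^l)\colon X\oplus\R\to\R\bigr).\]
As $p+N>l$, a change of basis removes $\sv^{p+N}$, and so $[P]=[C(\mathbf x,-k,l)]$. By \eqref{prod} and Lemma \ref{join},
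\[J_{k-1}(\bar X)\sim J_4(I^{\otimes3})^{\otimes n}\otimes J_{2n+a-1}(\bar\delta)\]
is a symmetric level for large $n$, and hence a digit. Since $l\ge k+2$, Lemma \ref{A} applies and gives $\nu(X)\in\G$. Finally, $[X]=[\delta]+3n[I]$ and $[I]\in\G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma$ be the sign of $a_1$. For $k$ large and $l$ much larger than $k$, Proposition \ref{rel} gives
\begin{equation}\label{rot}\langle a_1,\dots,a_{2n}\rangle=\langle a_1,\dots,a_{2n},\sigma k,-\sigma l\rangle=-\langle a_2,\dots,a_{2n},\sigma k\rangle.\end{equation}
So, at the cost of a sign, we may delete the first entry and append a large entry of the same sign. Doing this $2n$ times shows that $\langle a_1,\dots,a_{2n}\rangle$ depends only on the signs of the entries.

We now induct on $n$, the case $n=0$ being the unknot. If both signs occur, use \eqref{rot} to move two adjacent entries of opposite sign to the end, where they become large. By (A) we may delete them, and the inductive hypothesis applies. If only one sign occurs, we may assume that all entries equal $2$ or all equal $-2$. In that case $\bar C=C^*$, so $\nu(C)=0$.
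\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $m$ is even, combine \eqref{s1} with the theorem, and mirror to obtain the other sign of $k$. If $m$ is odd, we may assume by mirroring that $k>0$. Let $T$ be the path with arrows $a_1,\dots,a_m$. Then $P=C(a_1,\dots,a_m,k)$ is $F(T,V^{k-1}\cdot Vx_m)$, and $P\wedge\bar P$ is the required complex. For large $k$, its class is $\nu(P)$ by Lemma \ref{alg}(d).
\end{proof}

\section{Examples}
\subsection{The class of $C(3,2,-2,5,-5,2,-2,-3)$}
By Lemma \ref{alg}(d) with $l=5$, this class is $\nu(C(3,2,-2,5))$. Let $k_1\ll k_2\ll k_3$ be large. Three applications of \eqref{rot} and one of (A) give
\[\langle3,2,-2,5\rangle=-\langle5,k_1,k_2,-k_3\rangle=-\langle5,k_1\rangle=-\langle2,2\rangle=0.\]
So the class is realized by a knot in $S^3$.

\subsection{Spirals}
The complex $C(2,2)$ is algebraically realizable \cite{Pop}, but it is not symmetric and so cannot come from a knot. It does begin the standard complex of a knot, as does every longer spiral. Indeed, for odd $m$, the proof of Corollary \ref{cor} applies to $a_1=\dots=a_m=2$ as soon as $k\ge5$, because $U^3\simeq0$ on the corresponding path. Thus
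\[C(\underbrace{2,\dots,2}_m,5,-5,\underbrace{-2,\dots,-2}_m)\]
is the standard complex of a knot in $S^3$ for every odd $m$.

\end{document}
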